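# An explicit renorming of C[0,1] with the real alternative Daugavet property and without the Daugavet property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Xu recently constructed a separable complex Banach space that fails the Daugavet property although its underlying real space has the alternative Daugavet property. Their space is an inductive limit of finite-dimensional spaces. We give a short, direct proof of their theorem using an explicit equivalent norm on $C[0,1]$. Our example also attains the optimal constant, which is $\sqrt2$.

## 1. Introduction

A Banach space $X$ has the *Daugavet property* if $\|\mathrm{Id}+T\|=1+\|T\|$ for every bounded rank-one operator $T$ on $X$. For a complex space $X$, let $X_{\mathbb R}$ be the underlying real space. Following Martín and Oikhberg [4], $X_{\mathbb R}$ has the *alternative Daugavet property* (ADP) if
$$
\max\{\|\mathrm{Id}+R\|,\ \|\mathrm{Id}-R\|\}=1+\|R\|
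$$
for every bounded real-linear rank-one operator $R$ on $X_{\mathbb R}$.

**Previous work.** Kadets, Martín and Payá [2, Problem 34] asked whether a complex space $X$ must have the Daugavet property when $X_{\mathbb R}$ has the ADP. Huang and Xu [1, Theorem 1] showed that the answer is no. They constructed a separable complex space $X$ such that $X_{\mathbb R}$ has the ADP, together with norm-one elements $x\in X$ and $\phi\in X^*$ such that $\phi(x)=-1$ and $T=\phi(\cdot)x$ satisfies $\|\mathrm{Id}+T\|<2$. Their proof gives $\|\mathrm{Id}+T\|\le 41/25$. It is the only earlier proof that I know of.

**The new example.** Let $\Delta\subset[0,1]$ be the Cantor set. We use only that $\Delta$ is closed, contains $0$, has no isolated points and has empty interior.

**Theorem 1.** *Let $X$ be the space of continuous functions $f:[0,1]\to\mathbb C$ with the norm*
$$
\boxed{\ \|f\|=\max\Big\{\max_{s\in\Delta}|f(s)|,\ \ \frac1{\sqrt2}\max_{s\in[0,1]}|f(s)-f(0)|\Big\}.\ }
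$$
*Then $X$ is a separable complex Banach space, and $X_{\mathbb R}$ has the ADP. Let $x$ be the constant function $1$, let $\phi(f)=-f(0)$, and let $Tf=\phi(f)x$. Then*
$$
\|x\|=\|\phi\|=\|T\|=1,\qquad \phi(x)=-1,\qquad \|\mathrm{Id}+T\|\le\sqrt2<2=1+\|T\|.
$$
*In particular, $X$ fails the Daugavet property.*

Theorem 1 contains the full statement of [1, Theorem 1]. What is new is the following.

1. **A simpler proof.** The argument in [1] uses a trigonometric inequality, a finite-dimensional extension step that preserves an auxiliary invariant, an induction over finite nets, a completion, and the slice characterization of the ADP. None of these is needed here. We check the ADP from its definition, using the parallelogram law in $\mathbb C$ and the fact that bounded pointwise convergent sequences in $C[0,1]$ with continuous limit converge weakly.
2. **A classical space.** The example is isomorphic to $C[0,1]$, and its norm is given by a formula.
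3. **The optimal constant.** The bound $41/25$ improves to $\sqrt2$, and no space can do better (Proposition 2).

**Credit for ideas.** Changing a function on a small interval is the classical way to prove the Daugavet property of $C[0,1]$; see [5]. Placing constraints on a nowhere dense set, which such changes can avoid, is also a familiar device; see for instance [3]. The choice of a sign in Case 1 below is a simpler counterpart of the choice in [1, Lemma 2]. No result from these papers is used in the proofs.

## 2. Proof of Theorem 1

### The space and the operator

Since $0\in\Delta$, we have $|f(0)|\le\|f\|$. Hence
$$
\tfrac1{\sqrt2}\|f\|\le\|f\|_\infty\le(1+\sqrt2)\|f\|,
$$
so $X$ is a separable complex Banach space. Its closed unit ball $B_X$ consists of the continuous functions $f$ satisfying both of the following conditions:
$$
|f(s)|\le1\quad\text{for all } s\in\Delta, \tag{A}
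$$
$$
|f(s)-f(0)|\le\sqrt2\quad\text{for all } s\in[0,1]. \tag{B}
$$

Clearly $\|x\|=1$, $\|\phi\|\le 1$ and $\phi(x)=-1$, so $\|\phi\|=\|T\|=1$. The function $(\mathrm{Id}+T)f=f-f(0)$ vanishes at $0$, so its norm is at most its supremum norm. Therefore
$$
\|(\mathrm{Id}+T)f\|\le\|f-f(0)\|_\infty\le\sqrt2\,\|f\| .
$$

### The alternative Daugavet property

Let $R$ be a bounded real-linear rank-one operator. Write $Rf=g(f)z$, where $\|z\|=1$ and $g:X\to\mathbb R$ is real-linear with $\|g\|=\|R\|$. Fix $y\in B_X$. It suffices to prove
$$
\max\{\|\mathrm{Id}+R\|,\ \|\mathrm{Id}-R\|\}\ge 1+g(y). \tag{1}
$$
Indeed, the supremum of the right side over $y\in B_X$ is $1+\|R\|$, and the left side is at most $1+\|R\|$ by the triangle inequality.

**Adding a spike to $y$.** Suppose we are given

- a number $c\in\mathbb C$ with $|c-y(0)|\le\sqrt2$;
- a point $t\in[0,1]$ and a closed set $F\subset[0,1]$ containing $0$ and $t$;
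- points $t_n\in[0,1]\setminus F$ with $t_n\to t$.

Put
$$
b_n(s)=\max\Big\{0,\ 1-\frac{|s-t_n|}{\operatorname{dist}(t_n,F)}\Big\},
\qquad y_n=(1-b_n)\,y+b_n\,c .
$$
Then $y_n(t_n)=c$ and $y_n=y$ on $F$. In particular $y_n(0)=y(0)$. Each value $y_n(s)$ is a convex combination of $y(s)$ and $c$, which both lie within $\sqrt2$ of $y(0)$. So $y_n$ satisfies (B).

We have $b_n(t)=0$, and $b_n(s)=0$ whenever $|s-t|\ge2|t_n-t|$. Thus the uniformly bounded sequence $(y_n)$ converges pointwise to $y$. By the Riesz representation theorem and dominated convergence, $g(y_n)\to g(y)$.

We now choose $c$, $t$, $F$ and $t_n$. Since $\|z\|=1$, at least one of the following two cases occurs.

**Case 1: $|z(t)|=1$ for some $t\in\Delta$.** By the parallelogram law,
$$
|z(t)-y(0)|^2+|z(t)+y(0)|^2=2+2|y(0)|^2\le4 .
$$
So there is a sign $\sigma\in\{-1,1\}$ for which $c=\sigma z(t)$ satisfies $|c-y(0)|\le\sqrt2$. Let $F=\{0,t\}$. Since $\Delta$ has no isolated points, we can choose $t_n\in\Delta\setminus F$ with $t_n\to t$.

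As $|c|=1$, the functions $y_n$ satisfy (A) by convexity, so $y_n\in B_X$. Evaluating $y_n+\sigma Ry_n$ at $t_n\in\Delta$ gives
$$
\|\mathrm{Id}+\sigma R\|\ \ge\ |\sigma z(t)+\sigma g(y_n)z(t_n)|\ \longrightarrow\ |1+g(y)| .
$$

**Case 2: $|z(t)-z(0)|=\sqrt2$ for some $t\in[0,1]$.** Let $c=y(0)+z(t)-z(0)$ and $F=\Delta\cup\{t\}$. Since $F$ has empty interior, we can choose $t_n\in[0,1]\setminus F$ with $t_n\to t$.

As $y_n=y$ on $\Delta$, the functions $y_n$ satisfy (A), so $y_n\in B_X$. Comparing the values of $y_n+Ry_n$ at $t_n$ and at $0$ gives
$$
\|\mathrm{Id}+R\|\ \ge\ \frac1{\sqrt2}\,\Big|z(t)-z(0)+g(y_n)\big(z(t_n)-z(0)\big)\Big|\ \longrightarrow\ |1+g(y)| .
$$

In both cases (1) holds. This proves Theorem 1. ∎

## 3. The constant √2 is optimal

This section is not needed for Theorem 1.

**Proposition 2.** *Let $Y$ be a complex Banach space such that $Y_{\mathbb R}$ has the ADP. Then every bounded complex-linear rank-one operator $S$ on $Y$ satisfies*
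$$
\|\mathrm{Id}+S\|\ge\sqrt{1+\|S\|^2}.
$$

*Proof.* Write $Sv=r\,\psi(v)w$, where $r=\|S\|$ and both $\psi\in Y^*$ and $w\in Y$ have norm one. The real-linear rank-one operator $Rv=(\operatorname{Im}\psi(v))\,w$ has norm one. By the ADP, $\|\mathrm{Id}+\sigma R\|=2$ for some $\sigma\in\{-1,1\}$. By the Hahn–Banach theorem, there are norm-one elements $u_n\in Y$ and $h_n\in Y^*$ such that
$$
h_n(u_n)+\sigma\,(\operatorname{Im}\psi(u_n))\,h_n(w)\longrightarrow2 .
$$
Both summands lie in the closed unit disc, so both tend to $1$. In particular $|\operatorname{Im}\psi(u_n)|\to1$, which forces $\operatorname{Re}\psi(u_n)\to0$. It follows that $\psi(u_n)h_n(w)\to i\sigma$. Hence
$$
\|\mathrm{Id}+S\|\ \ge\ |h_n(u_n)+r\,\psi(u_n)h_n(w)|\ \longrightarrow\ |1+i\sigma r|=\sqrt{1+r^2}.\qquad∎
$$

Consequently, $\|\mathrm{Id}+T\|=\sqrt2$ in Theorem 1. This is the smallest possible value of $\|\mathrm{Id}+S\|$ for a norm-one, rank-one operator $S$ on a complex Banach space whose underlying real space has the ADP.
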